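\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vr}{\leqslant_{vr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Property (LR) and splittings over finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that property (LR) of Long and Reid, which is known to be preserved by free products, is preserved neither by amalgamated products nor by HNN-extensions over finite subgroups. This settles a problem raised by Minasyan. The examples are built from a finitely generated group with (LR) that is inaccessible and is not conjugacy separable. In particular, Wall's accessibility conjecture fails for subgroup separable groups.

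We also prove that a failure of conjugacy separability is the only obstruction: a finite graph of groups with (LR) and with finite edge groups has (LR), provided that homomorphisms from finite groups to finitely generated subgroups of the vertex groups are distinguished, up to conjugacy, in finite quotients.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Gitik, Margolis and Steinberg \cite{GMS}, extending the classical work of M.~Hall \cite{Hall} on free groups, says that a free product of two groups with property (LR) again has (LR). Here a subgroup $H$ of a group $G$ is called a \emph{virtual retract}, written $H \vr G$, if some finite index subgroup $K \leqslant G$ containing $H$ admits a homomorphism $K \to H$ that is the identity on $H$. Following Long and Reid \cite{LR}, we say that $G$ has \emph{property (LR)} if all its finitely generated subgroups are virtual retracts. Such a group is subgroup separable, and this is how subgroup separability was established for surface groups \cite{Scott} and for limit groups \cite{Wilton}.

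Residual finiteness and subgroup separability survive not only free products but also amalgamation over finite subgroups, because the resulting groups are virtually free products. This reasoning is not available for (LR), which need not pass to finite index overgroups \cite[Proposition~1.7]{Min21}. The problem of extending the theorem of \cite{GMS} to amalgamated products and HNN-extensions over finite subgroups was raised by Minasyan in the introduction to \cite{Min21}, where he proved the corresponding statement for virtual retractions onto cyclic subgroups. He recently settled the case of finite vertex groups \cite{Min26}, by showing that virtually free groups have (LR). Sufficient conditions for some other graphs of groups are given in \cite{MM}, and positive results for pro-$p$ groups were obtained by Cusinato \cite{Cus}.

Our main result is that in general the extension is false.

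\begin{thm}\label{thm:main}
There is a finitely generated group $A$ with (LR) such that some HNN-extension of $A$ with associated subgroups of order $2$, and some amalgamated product of $A$ with $\Alt(4)$ over a subgroup of order $4$, do not have (LR).
\end{thm}

A finitely generated group is \emph{accessible} if it is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are finite or one-ended. Theorem~\ref{thm:main} is deduced from the following more precise statement.

\begin{thm}\label{thm:A}
There is a $4$-generated group $A$, containing commuting involutions $c$ and $c'$, such that
\begin{itemize}
\item[(i)] $A$ has (LR);
\item[(ii)] $A$ is inaccessible;
\item[(iii)] $c$ and $c'$ are conjugate in every finite quotient of $A$, but not in $A$;
\item[(iv)] if $G$ is any group containing $A$ in which $c$ and $c'$ are conjugate, then $A$ is not a virtual retract of $G$.
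\end{itemize}
\end{thm}

Wall \cite{Wall} conjectured that all finitely generated groups are accessible. Dunwoody proved this for finitely presented groups \cite{Dun85} and disproved it in general \cite{Dun93}, and Wilkes \cite{Wilkes} later found a residually finite counterexample. We know of no earlier counterexample that is subgroup separable.

In the positive direction, we first show that everything depends on the vertex groups. Throughout the paper $H^g$ stands for $g^{-1}Hg$.

\begin{thm}\label{thm:crit}
Let $G$ be the fundamental group of a finite graph of groups with finite edge groups and residually finite vertex groups $G_v$, and let $H \leqslant G$ be finitely generated. If $H^g \cap G_v \vr G$ for all $g \in G$ and all vertices $v$, then $H \vr G$.

In particular, if $G$ is finitely generated then it has (LR) if and only if every vertex group has (LR) and is a virtual retract of $G$.
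\end{thm}

Finite subgroups of residually finite groups are virtual retracts, so this gives another proof of \cite[Theorem~1.1]{Min26} for finitely generated groups.

The next theorem shows that behaviour like that in Theorem~\ref{thm:A}.(iii) must occur in every counterexample. Given a finite group $C$, we call a group $M$ \emph{$C$-conjugacy separable} if any two non-conjugate homomorphisms $C \to M$ remain non-conjugate in some finite quotient of $M$.

\begin{thm}\label{thm:pos}
Let $G$ be the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups have (LR). Suppose that every finitely generated subgroup of a vertex group is $C$-conjugacy separable, for each subgroup $C$ of each edge group. Then $G$ has (LR).
\end{thm}

The extra hypothesis is vacuous for trivial edge groups, so the theorem of \cite{GMS} is a special case. It also holds when the vertex groups are finitely generated and virtually abelian, and when the edge groups are cyclic and all finite index subgroups of the vertex groups are conjugacy separable (Remark~\ref{rem:examples}).

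Let us outline the proofs. We encode a virtual retraction of $G$ onto $H$ by a set carrying commuting actions of $H$ and $G$. Such sets for the vertex groups can be glued together as soon as they are isomorphic over the edge groups, and isomorphism over a finite group is decided by counting invariant $H$-orbits of each type. Theorems~\ref{thm:crit} and \ref{thm:pos} are proved by balancing these counts, and Theorem~\ref{thm:A}.(iv) by finding a count that cannot be balanced.

The group $A$ has the same shape as Dunwoody's group \cite{Dun93}: an infinite ray of finite groups is amalgamated with a finitely generated group $L$ along a locally finite subgroup. As in \cite{Wilkes}, the group $L$ is of lamplighter type. We choose the finite groups so that $A$ contains involutions $k_0,k_1,\dots$ that converge to the identity in the profinite topology, while the elements $ck_n$ are all conjugate to each other. The same choice forces a finitely generated subgroup either to stop after finitely many steps along a given copy of the ray, or to contain a large and explicit part of it. This leads to (LR).

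Our examples also bear on the commensurability invariance of (LR). Minasyan conjectures that (LR) passes to finite index overgroups among hyperbolic groups \cite[Conjecture~1.6]{Min26}. The analogous statement for groups with infinitely many ends is false.

\begin{cor}\label{cor:comm}
There is a finitely generated group with infinitely many ends that does not have (LR), but has a finite index subgroup with (LR).
\end{cor}

By \cite{Dun85}, the group $A$ is not finitely presented, and we leave the following open.

\begin{question}
Is the class of finitely presented groups with (LR) closed under amalgamated products and HNN-extensions over finite subgroups?
\end{question}

\section{Virtual retracts in graphs of groups}\label{sec:pos}

This section contains the proofs of Theorems~\ref{thm:crit} and \ref{thm:pos}. We use Bass--Serre theory freely (see \cite{Serre,DD}), as well as the following elementary facts.

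\begin{lemma}[{\cite[Sections~2 and 3]{Min21}}]\label{lem:basic}
The relation $\vr$ is transitive, and property (LR) passes to subgroups and implies residual finiteness. In a residually finite group, finite subgroups are virtual retracts and virtual retracts are closed in the profinite topology.
\end{lemma}

In this section $G$ is the fundamental group of a finite graph of groups with finite edge groups. Each edge $e$ is oriented from a vertex $e_-$ to a vertex $e_+$ and comes with monomorphisms $\alpha_e\colon G_e \to G_{e_-}$ and $\omega_e\colon G_e \to G_{e_+}$. The group $G$ is generated by the vertex groups and by letters $t_e$, subject to the relations $\alpha_e(a)t_e=t_e\omega_e(a)$ for $a \in G_e$, and $t_e=1$ for $e$ in a fixed maximal tree.

\begin{lemma}\label{lem:gog}
\begin{itemize}
\item[(a)] If the vertex groups are residually finite then so is $G$, and every finite index subgroup of $G_v$ contains the intersection of $G_v$ with a finite index normal subgroup of $G$.
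\item[(b)] If $H \leqslant G$ is finitely generated then so is $H^g \cap G_v$, for all $g$ and $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are standard. For (a), factor each vertex group by a finite index normal subgroup that meets the incident edge groups trivially. This maps $G$ onto the fundamental group of a finite graph of finite groups, which is virtually free and hence residually finite. The normal subgroups can be taken arbitrarily deep, in particular so deep that a given reduced word stays reduced.

For (b), $H$ acts cocompactly on a subtree of the Bass--Serre tree, and vertices outside this subtree have finite $H$-stabilizers. The other stabilizers are conjugate to the vertex groups in a splitting of $H$ as a finite graph of groups with finite edge groups, so they are finitely generated.
\end{proof}

\subsection{Bisets}
For groups $H$ and $D$, an \emph{$(H,D)$-biset} will mean a set with commuting left $H$-action and right $D$-action, such that $H$ acts \emph{freely and with finitely many orbits}. If $K \leqslant D$ has finite index and $\rho\colon K \to H$ is a homomorphism, we let $H \times_\rho D$ be the quotient of $H \times D$ by the relation $(h\rho(k),x) \sim (h,kx)$, $k \in K$. This is an $(H,D)$-biset, and we write $[h,x]$ for the class of $(h,x)$.

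\begin{lemma}\label{lem:biset}
A subgroup $H \leqslant D$ is a virtual retract if and only if some $(H,D)$-biset contains a point $z$ such that $zh=hz$ for all $h \in H$.
\end{lemma}

\begin{proof}
Given a retraction $\rho\colon K \to H$, take $z=[1,1] \in H\times_\rho D$. Conversely, given $z$, the stabilizer $K \leqslant D$ of the orbit $Hz$ has finite index, and the equation $zk=\rho(k)z$ defines a retraction $\rho\colon K \to H$.
\end{proof}

Suppose that we have an $(H,G_v)$-biset $Z_v$ for every vertex $v$, and an isomorphism of $(H,G_e)$-bisets $\sigma_e\colon Z_{e_-} \to Z_{e_+}$ for every edge $e$, where $G_e$ acts through $\alpha_e$ and $\omega_e$ respectively. Identify the sets $Z_v$ using the maps $\sigma_e$ along the maximal tree, and let $t_e$ act as $\sigma_e$. By the presentation of $G$, the result is an $(H,G)$-biset whose restriction to each $G_v$ is $Z_v$. We refer to this process as \emph{gluing}.

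The next proof is a completion argument, of the kind used by M.~Hall \cite{Hall}, Stallings \cite{Sta} and Haglund and Wise \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Write the members of a finite generating set of $H$ as words in elements of the vertex groups and the letters $t_e^{\pm1}$. Let $\Phi \subseteq G$ be the finite set of elements represented by prefixes of these words, including the empty prefix. Put
\[F=H\Phi,\qquad F_e=F\alpha_e(G_e),\qquad F^+=F \cup \bigcup_e (F_e \cup F_et_e).\]
Each of these sets is a finite union of right cosets of $H$.

Consider a vertex $v$ and a double coset $HgG_v$ meeting $F^+$. We have $F^+ \cap HgG_v=Hg\Sigma$ for a finite set $\Sigma \subseteq G_v$. By assumption, there is a retraction $\rho$ from a finite index subgroup $K \leqslant G$ onto $M=H^g \cap G_v$. As $M$ is closed in the profinite topology on $G$, we may shrink $K$ so that $K \cap \Sigma\Sigma^{-1} \subseteq M$. Define $\rho'\colon K \to H$ by $\rho'(k)=g\rho(k)g^{-1}$. The map
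\[HgG_v \to H \times_{\rho'} G,\qquad hga \mapsto [h,a] \quad (h \in H,\ a \in G_v)\]
is well defined, because $\rho$ is the identity on $M$, and it commutes with the actions of $H$ and $G_v$. It is injective on $Hg\Sigma$. Indeed, if $[h,a]=[h',a']$ with $a,a' \in \Sigma$, then $k=a'a^{-1}$ lies in $K \cap \Sigma\Sigma^{-1} \subseteq M$ and $h=h'gkg^{-1}$, so $hga=h'ga'$.

Let $Y$ be the disjoint union of these finitely many $(H,G)$-bisets, over all vertices and all double cosets meeting $F^+$. For every $v$ we obtain an $H$-equivariant injection $\iota_v\colon F^+ \to Y$ such that $\iota_v(xa)=\iota_v(x)a$ whenever $a \in G_v$ and $x,xa \in F^+$.

Set $Z_v=Y$ for all $v$. For each edge $e$, the rule
\[\iota_{e_-}(x) \mapsto \iota_{e_+}(xt_e),\qquad x \in F_e,\]
is an isomorphism from an $(H,G_e)$-sub-biset of $Z_{e_-}$ to one of $Z_{e_+}$. The $(H,G_e)$-bisets $Z_{e_-}$ and $Z_{e_+}$ are isomorphic, via the action of $t_e$ on $Y$, and have finitely many orbits. Hence the complements of the two sub-bisets are isomorphic too, and the rule extends to an isomorphism $\sigma_e\colon Z_{e_-} \to Z_{e_+}$.

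Gluing produces an $(H,G)$-biset $Z$ in which the restrictions of the maps $\iota_v$ to $F$ become a single map $\iota\colon F \to Z$. We have $\iota(xa)=\iota(x)a$ whenever $x,xa \in F$ and $a$ is an element of a vertex group or a letter $t_e^{\pm1}$. Reading along the chosen words gives $\iota(1)h=\iota(h)=h\iota(1)$ for the generators $h$ of $H$, and hence for all $h \in H$. So $H \vr G$ by Lemma~\ref{lem:biset}.

The last claim of the theorem now follows from Lemmas~\ref{lem:basic} and \ref{lem:gog}.(b).
\end{proof}

\subsection{Counting invariant orbits}
Let $Z$ be an $(H,D)$-biset and let $C \leqslant D$ be finite. If the orbit $Hz$ is $C$-invariant then $zx=\varphi(x)z$ defines a homomorphism $\varphi\colon C \to H$. Its conjugacy class depends only on the orbit and is called the \emph{type} of the orbit. Let $m_Z(\varphi)$ be the number of orbits whose type is represented by $\varphi$. If $\theta\colon C' \to C$ is an isomorphism of the form $x \mapsto axa^{-1}$ with $a \in D$, then the map $Hz \mapsto Hza$ shows that
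\begin{equation}\label{eq:marks}
m_Z(\varphi)=m_Z(\varphi\theta).
\end{equation}

The numbers $m_Z(\varphi)$ are a version of Burnside's marks. The next lemma is the usual triangularity argument for marks; compare the construction of invariant bisets for fusion systems in \cite[Section~5]{BLO}. We write $dZ$ for the disjoint union of $d$ copies of $Z$.

\begin{lemma}\label{lem:marks}
Let $C_1,\dots,C_r$ be subgroups of a finite group $P$, and let $Z_i$ be an $(H,C_i)$-biset, for each $i$. Suppose that $m_{Z_i}(\varphi)=m_{Z_j}(\varphi\theta)$ whenever $C \leqslant C_i$, $C' \leqslant C_j$, $\varphi\colon C \to H$ is a homomorphism and $\theta\colon C' \to C$ is an isomorphism induced by conjugation in $P$. Then there are $d \geq 1$ and $(H,P)$-bisets $Y,Y'$ such that $dZ_i \sqcup Y \cong Y'$ as $(H,C_i)$-bisets, for every $i$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of homomorphisms from subgroups of $P$ to $H$, taken up to conjugation in $P$ and in $H$. It is partially ordered by restriction, and every element has only finitely many elements below it. The transitive $(H,P)$-bisets are, up to isomorphism, the bisets $Y_\varphi=H \times_\varphi P$ with $\varphi \in \mathcal T$, and $m_{Y_\varphi}(\psi) \neq 0$ if and only if $\psi \leq \varphi$. Therefore the functions $m_{Y_\varphi}$ form a basis of the space of finitely supported functions $\mathcal T \to \Q$. In particular, a biset $Z$ over a finite group is determined up to isomorphism by $m_Z$.

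Define $f\colon \mathcal T \to \Q$ by $f(\varphi)=m_{Z_i}(\varphi)$ if the domain of $\varphi$ lies in $C_i$, and let $f$ vanish on the classes with no such representative. By the hypothesis $f$ is well defined, and it has finite support. Hence $df=m_{Y'}-m_Y$ for some $d \geq 1$ and some $(H,P)$-bisets $Y,Y'$. The $(H,C_i)$-bisets $dZ_i \sqcup Y$ and $Y'$ have the same numbers of orbits of each type, so they are isomorphic.
\end{proof}

\begin{rem}\label{rem:induce}
Let $P$ be a subgroup of a finite quotient $R$ of $G$, and let $Y$ be an $(H,P)$-biset. The induced biset $Y \times_P R$ is an $(H,R)$-biset, hence an $(H,G)$-biset. As an $(H,P)$-biset it is isomorphic to $Y \sqcup Y''$, for some $Y''$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Theorem~\ref{thm:crit} and Lemma~\ref{lem:gog}.(b), it is enough to show that $M \vr G$ for every finitely generated subgroup $M$ of a vertex group $G_v$. Since $G_v$ has (LR), there is an $(M,G_v)$-biset $Z$ with a point as in Lemma~\ref{lem:biset}. Let $C_1,\dots,C_r$ be the images of all the maps $\alpha_e$ and $\omega_e$ with target $G_v$.

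Consider the homomorphisms $\varphi\theta\colon C' \to M$, where $C \leqslant C_i$ and $C' \leqslant C_j$ for some $i,j$, $\theta\colon C' \to C$ is any isomorphism, and $m_Z(\varphi) \ne 0$. They fall into finitely many conjugacy classes, which remain distinct modulo some finite index normal subgroup $M_0 \lhd M$. By Lemma~\ref{lem:gog}.(a), there is a finite quotient $\pi\colon G \to R$ which is injective on $\bigcup_i C_i$ and such that $G_v \cap \ker\pi$ acts trivially on the finite set $M_0\backslash Z$. Put $P=\pi(G_v)$ and identify each $C_i$ with its image in $P$.

Let $C,C'$ be as above, and let $\theta\colon C' \to C$ be an isomorphism induced by conjugation by $\pi(a)$, where $a \in G_v$. Suppose that $zx=\varphi(x)z$ for all $x \in C$. For $x \in C'$ we get
\[M_0zax=M_0z\theta(x)a=M_0\varphi(\theta(x))za.\]
Thus $Mza$ is $C'$-invariant, and its type agrees with $\varphi\theta$ modulo $M_0$. By the choice of $M_0$, its type is $\varphi\theta$. Hence $m_Z(\varphi) \leq m_Z(\varphi\theta)$, and equality holds by symmetry.

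Lemma~\ref{lem:marks} now gives $(M,P)$-bisets $Y,Y'$ with $dZ \sqcup Y \cong Y'$ over every $C_i$. By Remark~\ref{rem:induce}, there is an $(M,G)$-biset $X$ isomorphic to $Y' \sqcup Y''$ over $G_v$. Assign the biset $dZ \sqcup Y \sqcup Y''$ to $v$, and $X$ to all the other vertices. The former is isomorphic to $X$ over every $C_i$, so these bisets can be glued. We obtain an $(M,G)$-biset whose restriction to $G_v$ contains $Z$, and Lemma~\ref{lem:biset} gives $M \vr G$.
\end{proof}

\begin{rem}\label{rem:examples}
A retract of a conjugacy separable group is conjugacy separable. So if $G_v$ has (LR) and its finite index subgroups are conjugacy separable, then its finitely generated subgroups are $C$-conjugacy separable for every finite cyclic group $C$.

A group $M$ with a finite index normal subgroup $T \cong \Z^n$ is $C$-conjugacy separable for every finite group $C$. Indeed, view a homomorphism $\varphi\colon C \to M$ as an element of the direct power $M^C$. Its $T$-conjugates form a coset of the subgroup $\{(a\varphi(x)a^{-1}\varphi(x)^{-1})_{x \in C} \mid a \in T\}$ of $T^C$. So its $M$-conjugates form a finite union of cosets of subgroups of $T^C$, which is closed in the profinite topology on $M^C$.
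\end{rem}

We need one more application of Lemma~\ref{lem:marks}, with no assumption of conjugacy separability. A subgroup $Q$ of a group $P$ \emph{controls its own fusion} if every isomorphism between subgroups of $Q$ that is induced by conjugation in $P$ is also induced by conjugation in $Q$.

\begin{prop}\label{prop:fusion}
Let $G=P *_Q J$, where $P$ is finite, $J$ is residually finite and $Q$ controls its own fusion in $P$. Then $J \vr G$.
\end{prop}

\begin{proof}
Let $Z$ be $J$, regarded as a $(J,J)$-biset. By \eqref{eq:marks}, Lemma~\ref{lem:marks} applies to its restriction to $Q$. So there are $(J,P)$-bisets $Y,Y'$ with $dZ \sqcup Y \cong Y'$ over $Q$. The group $P$ embeds in a finite quotient of $G$, so Remark~\ref{rem:induce} provides a $(J,G)$-biset $X$ isomorphic to $Y \sqcup Y''$ over $P$. The $(J,J)$-biset $dZ \sqcup X$ and the $(J,P)$-biset $Y' \sqcup Y''$ are isomorphic over $Q$. Glue them, and apply Lemma~\ref{lem:biset} to the point $1 \in Z$.
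\end{proof}

\section{Construction of the group \texorpdfstring{$A$}{A}}\label{sec:constr}

\subsection{A finite group}
Consider the involutions $\xi=(1\,2)(3\,4)$, $\eta=(2\,3)$ and $\zeta=(4\,5)$. They generate $\Sym(5)$, because $\xi\eta\xi=(1\,4)$ and $\xi\zeta\xi=(3\,5)$. Index the factors of $\Sym(5)^5$ by $0,\dots,4 \in \Z/5\Z$, and let $S \leqslant \Sym(5)^5$ consist of the tuples with an even number of odd entries. Put
\[S^+=\Alt(5)^5 \lhd S,\qquad k=(\xi,\eta,\zeta,\zeta,\eta) \in S,\qquad k'=(\xi,\xi,\xi,\xi,\xi) \in S^+.\]
The dihedral group $E=\langle v,c\rangle$ of order $10$ acts on $S$ by permuting the factors, with $v\colon i \mapsto i+1$ and $c\colon i \mapsto -i$. In $S \rtimes E$ the involution $k$ commutes with $c$, and the involution $k'$ commutes with all of $E$.

\begin{lemma}\label{lem:finite}
The following hold in $S \rtimes E$.
\begin{itemize}
\item[(a)] The $\langle v\rangle$-conjugates of $k$ generate $S$. Moreover, $\langle v,kvk\rangle=S\langle v\rangle$, and the derived subgroup of this group is $S$.
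\item[(b)] The element $k'$ is not a product of fewer than three $E$-conjugates of $k$.
\item[(c)] The element $ck'$ is conjugate to $ck$ by an element of $S$, and it is not conjugate to $c$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $k$ has five $E$-conjugates, all of which are $\langle v\rangle$-conjugates. Let $k^{(i)}$ be the one whose $i$th entry is $\xi$.

(a) Let $X=\langle k^{(0)},\dots,k^{(4)}\rangle$. It projects onto every factor $\Sym(5)$; let $X_i \lhd X$ be the kernel of the $i$th projection. The product $k^{(i-1)}k^{(i+1)}$ lies in $X_i$, and its $j$th entry is non-trivial for every $j \neq i$. So the $j$th projection of $X_i$ is a non-trivial normal subgroup of $\Sym(5)$, and contains $\Alt(5)$. Taking the iterated commutator of the four subgroups $X_i$ with $i \ne j$, we see that $X$ contains the $j$th factor of $S^+$. Thus $S^+ \leqslant X$. For $i \neq j$, the odd entries of $k^{(i)}k^{(j)}$ are exactly those in positions $i$ and $j$. Hence $X=S$.

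The product $k^{(0)}\cdots k^{(4)}$ lies in the perfect group $S^+$. So $k^5=k^2=1$ in the abelianization of $S\langle v\rangle=\langle k,v\rangle$. Therefore this group has derived subgroup $S$ and has no subgroup of index $2$. Its subgroup $\langle v,kvk\rangle$ is normal of index at most $2$, so it is the whole group.

(b) We have $k' \in S^+\setminus\{1\}$, whereas $k^{(i)} \notin S^+$, and $k^{(i)}k^{(j)}$ is either trivial or outside $S^+$.

(c) Let $s=(1,\xi\eta,\xi\zeta,1,1) \in S$. Then $s(kc)s^{-1}=sk(cs^{-1}c)c$, and
\[sk(cs^{-1}c)=(1,\xi\eta,\xi\zeta,1,1)(\xi,\eta,\zeta,\zeta,\eta)(1,1,1,\zeta\xi,\eta\xi)=k'.\]
In the natural action of $S \rtimes E$ on $\Z/5\Z \times \{1,\dots,5\}$, the element $c$ fixes five points and $ck'$ fixes one.
\end{proof}

\subsection{The amalgam}
Let $V$ be the additive group of the ring $\F_5[t^{\pm1}]$, written multiplicatively, and set
\[L=V \rtimes (\langle t\rangle \times \langle c\rangle),\qquad B=V\rtimes\langle c\rangle \lhd L.\]
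Here $t$ has infinite order and acts as multiplication by $t$, while $c$ has order $2$ and inverts every element of $V$. The group $L$ is $3$-generated and metabelian, hence residually finite, and $B$ is locally finite. Fix subgroups
\[\{1\}=V_0<V_1<V_2<\cdots,\quad\text{with } |V_{n+1}:V_n|=5 \text{ and } \textstyle\bigcup_n V_n=V,\]
and put $B_n=V_n \rtimes\langle c\rangle$.

For each $n \geq 0$ choose an isomorphism $B_{n+1}/V_n \to E$ sending $c$ to $c$. Use it to let $B_{n+1}$ act on a copy $S_n$ of $S$, and denote by $k_n$, $k_n'$ and $S_n^+$ the copies of $k$, $k'$ and $S^+$. Define the finite groups
\[P_n=S_n \rtimes B_{n+1},\qquad Q_n=B_n \times \langle k_n\rangle \leqslant P_n.\]
We identify $Q_{n+1}$ with the subgroup $B_{n+1} \times \langle k'_n\rangle$ of $P_n$, by the map that is the identity on $B_{n+1}$ and sends $k_{n+1}$ to $k_n'$. Thus $k_{n+1} \in S_n$.

\begin{lemma}\label{lem:P}
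For every $n \geq 0$ the following hold in $P_n$.
\begin{itemize}
\item[(a)] If $w,w' \in V_{n+1}\setminus V_n$ then $S_n \leqslant \langle w,k_nw'k_n\rangle$.
\item[(b)] The element $k_{n+1}$ is not a product of fewer than three $B_{n+1}$-conjugates of $k_n$.
\item[(c)] The element $ck_{n+1}$ is conjugate to $ck_n$, but not to $c$.
\item[(d)] The subgroup $Q_{n+1}$ controls its own fusion.
\end{itemize}
\end{lemma}

\begin{proof}
We have $P_n/V_n \cong S \rtimes E$, so (b) and (c) follow from Lemma~\ref{lem:finite}. For (a), put $X=\langle w,k_nw'k_n\rangle$. By Lemma~\ref{lem:finite}.(a), $XV_n=S_nV_{n+1}$. Since $V_n$ is central in this group, $[X,X]=[S_nV_{n+1},S_nV_{n+1}]=S_n$.

As $P_n=S_nQ_{n+1}$, to prove (d) it suffices to show that if $s \in S_n$ and both $x$ and $sxs^{-1}$ lie in $Q_{n+1}$, then $sxs^{-1}=x$. These two elements agree modulo $S_n$. So if they are distinct then they are $b$ and $bk_{n+1}$, in some order, for some $b \in B_{n+1}$. If $b \in V$ then their orders differ. Otherwise $b$ is conjugate to $c$ by an element of $V_{n+1}$, which commutes with $k_{n+1}$, and we contradict (c).
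\end{proof}

Let
\[\Gamma_n=P_n *_{Q_{n+1}} P_{n+1} *_{Q_{n+2}} P_{n+2} *_{Q_{n+3}} \cdots.\]
This group contains the increasing union $B=\bigcup_j B_j$, so we may define
\[J_n=\Gamma_n *_B L,\qquad A=J_0,\qquad c'=ck_0.\]
By construction,
\begin{equation}\label{eq:split}
J_n=P_n *_{Q_{n+1}} J_{n+1},\qquad\text{and}\qquad A=A_n *_{Q_n} J_n \ \text{ for } n \geq 1,
\end{equation}
where $A_n=P_0 *_{Q_1} \cdots *_{Q_{n-1}} P_{n-1}$. The subgroup $S_n$ is generated by $V$-conjugates of $k_n$ and contains $k_{n+1}$. Hence $A=\langle L,k_0\rangle$ is $4$-generated.

There is a retraction $\lambda\colon A \to L$ killing every $S_n$. The subgroup $D_n=\Gamma_n \cap \ker\lambda$ is normalized by $B$, and is generated by the $V$-conjugates of the subgroups $S_j$ with $j \geq n$. Since $\Gamma_n=D_n \rtimes B$ and $\langle t\rangle$ is a transversal for $B$ in $L$, we have
\begin{equation}\label{eq:free}
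J_n=N_n \rtimes L,\qquad\text{where } N_n=J_n \cap \ker\lambda=\mathop{\ast}_{i \in \Z}\, t^iD_nt^{-i}.
\end{equation}

\subsection{First properties}
The next lemma is proved in the same way as property (LR) for lamplighter groups in \cite[Section~9]{Min21}.

\begin{lemma}\label{lem:L}
The group $L$ has (LR).
\end{lemma}

\begin{proof}
Let $H \leqslant L$ be finitely generated. If $H \leqslant B$ then $H$ is finite, so $H \vr L$. Otherwise $H$ projects onto $\langle t^m\rangle$, for some $m \geq 1$. Then $W=H \cap V$ is a submodule of $V$ over the principal ideal domain $\F_5[t^{\pm m}]$, over which $V$ is free of finite rank. Choose a submodule $W'$ such that $W \cap W'=\{1\}$ and $V/WW'$ is a torsion module, and so is finite. Then $H$ normalizes $W'$, $H \cap W'=\{1\}$ and $|L:HW'|<\infty$. Thus $H \vr L$.
\end{proof}

\begin{lemma}\label{lem:rf}
The group $A$ is residually finite, and $J_n \vr A$ for every $n$.
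\end{lemma}

\begin{proof}
Let $g \in A\setminus\{1\}$. As $L$ is residually finite, we may assume that $\lambda(g)=1$. By \eqref{eq:free}, $g=\prod_{j=1}^r t^{i_j}d_jt^{-i_j}$, with $r \geq 1$, $d_j \in D_0\setminus\{1\}$ and $i_j \neq i_{j+1}$. Choose $n \geq 1$ so that all the $d_j$ lie in $A_n$. Since $k_n \notin S_n^+$, the group $Q_n$ embeds in $P_n/S_n^+$, and we can form
\[X=A_n *_{Q_n} (P_n/S_n^+),\qquad \overline A=X *_{B_{n+1}} L.\]
As $k_{n+1} \in S_n^+$, there is a homomorphism $A \to \overline A$ which is the identity on $A_n$, the quotient map on $P_n$ and $\lambda$ on $J_{n+1}$. Each $d_j$ is non-trivial in $X$ and is killed by the natural retraction $X \to B_{n+1}$, so it lies outside $B_{n+1}$. The normal form theorem shows that $g$ has non-trivial image in $\overline A$, which is residually finite by Lemma~\ref{lem:gog}.(a). This proves the first claim.

Proposition~\ref{prop:fusion}, Lemma~\ref{lem:P}.(d) and \eqref{eq:split} now give $J_{n+1} \vr J_n$ for all $n$, and the second claim follows by transitivity.
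\end{proof}

\begin{lemma}\label{lem:deep}
Every finite index subgroup of $V$ meets $V_{n+1}\setminus V_n$ for all large $n$. Every finite index subgroup of $A$ contains $k_n$ for all large $n$.
\end{lemma}

\begin{proof}
If $W \leqslant V$ has finite index then $WV_n=V$ for all large $n$, which gives the first claim. So, for large $n$, a finite index normal subgroup of $A$ contains some $w \in V_{n+1}\setminus V_n$. It also contains $k_nwk_n$, and hence contains $S_n$, by Lemma~\ref{lem:P}.(a).
\end{proof}

\begin{lemma}\label{lem:conj}
In $A$, the element $c'$ is conjugate to $ck_n$ for every $n$, and is not conjugate to any element of $L$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:P}.(c). For the second, let $R_n$ be the conjugacy class of $ck_n$ in $P_n$, and let $j \in \{n,n+1\}$. An element of $R_n \cap Q_j$ has $\lambda$-image in $Vc$, so it equals $uc$ or $uck_j$, with $u \in V_j$. These elements are conjugate under $V_j$ to $c$ and $ck_j$ respectively. Thus $R_n \cap Q_j=V_jck_j$, by Lemma~\ref{lem:P}.(c). In particular,
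\[R_n \cap Q_{n+1}=R_{n+1} \cap Q_{n+1}\qquad\text{and}\qquad R_n \cap B_{n+1}=\emptyset.\]

Call a vertex $gP_n$ of the Bass--Serre tree of $\Gamma_0$ \emph{good} if $g^{-1}c'g \in R_n$. By the first equality, if $c'$ fixes an edge and one endpoint is good, then so is the other. The fixed subtree of $c'$ contains the good vertex $P_0$, so all its vertices are good. By the second equality, $c'$ is not conjugate in $\Gamma_0$ to an element of $B$.

Consequently, in the Bass--Serre tree of $A=\Gamma_0 *_B L$, the element $c'$ fixes the vertex $\Gamma_0$ and no incident edge. So it fixes no other vertex, and is not conjugate into $L$.
\end{proof}

\section{Property (LR) for the group \texorpdfstring{$A$}{A}}\label{sec:LR}

Fix a finitely generated subgroup $H \leqslant A$. In order to apply Theorem~\ref{thm:crit}, we will describe the intersections $H^g \cap J_m$ for a suitable large $m$.

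Write the members of a finite generating set of $H$ as words over $L \cup \{k_0\}$. Let $\Phi$ be the finite set of elements represented by prefixes of these words, including the empty prefix, and put
\[F_n=H\Phi B_n \qquad (n \geq 0).\]
An \emph{$n$-path} of length $r$ is a sequence $g_0,\dots,g_r$ of elements of $F_n$ in which every \emph{step} $g_{i-1}^{-1}g_i$ lies in $L \cup \{k_n\}$. By the choice of $\Phi$, any two elements of $F_0$ are joined by a $0$-path.

\begin{lemma}\label{lem:exc}
Let $X$ be either $P_n$ or $J_{n+1}$. Suppose that $g_0,\dots,g_r$ is an $n$-path with $r \geq 2$, such that $g_r \in g_0X$ and $g_i \notin g_0X$ for $0<i<r$. Then
\[g_0^{-1}g_r \in Q_{n+1}=B_{n+1} \cup k_{n+1}B_{n+1}.\]
\end{lemma}

\begin{proof}
Consider the edges $e_i=g_0^{-1}g_iQ_{n+1}$ of the Bass--Serre tree of $J_n=P_n *_{Q_{n+1}} J_{n+1}$. Consecutive edges have a common vertex. The edges $e_1,\dots,e_{r-1}$ are not incident with the vertex $X$, so they lie in a single component of its complement. Both $e_0$ and $e_r$ join $X$ to a vertex of that component, so $e_0=e_r$.
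\end{proof}

\begin{lemma}\label{lem:conn}
Any two elements of $F_n$ that lie in the same left coset of $J_n$ are joined by an $n$-path.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being known. Take two elements of $F_{n+1} \cap gJ_{n+1}$. After multiplying them on the right by elements of $B_{n+1} \leqslant L$, we may assume that they lie in $F_n$. Join them by an $n$-path, and cut it at all its visits to $gJ_{n+1}$. A piece of length $1$ has its step in $L$, because $k_n \notin J_{n+1}$. By Lemma~\ref{lem:exc}, a longer piece from $f$ to $f'$ can be replaced by one of the $(n+1)$-paths $f,f'$ or $f,fk_{n+1},f'$.
\end{proof}

\begin{lemma}\label{lem:n0}
There is $n_0$ such that the following hold for all $n \geq n_0$ and $f \in F_n$.
\begin{itemize}
\item[(a)] $F_n \cap fB \subseteq HfB_n$.
\item[(b)] If $fb \in F_n$ for some $b \in B_{n+1}\setminus B_n$, then $H^f$ meets $V_{n+1}\setminus V_n$.
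\end{itemize}
\end{lemma}

\begin{proof}
As $\Phi$ is finite, we can choose $n_0$ with two properties. First, if $x,y \in \Phi$ and $y \in HxB$, then $y \in HxB_{n_0}$. Second, if $x \in \Phi$ and $H^x$ meets $B\setminus V$, then $H^x$ meets $B_{n_0}\setminus V$. The first property gives (a).

In the situation of (b), part (a) shows that $H^f$ contains an element $b' \in bB_n \subseteq B_{n+1}\setminus B_n$. If $b' \in V$, we are done. Otherwise, since $f \in H\Phi B_n$, the second property gives an element $b'' \in H^f \cap (B_n\setminus V)$. Then $b'b'' \in H^f \cap (V_{n+1}\setminus V_n)$.
\end{proof}

We call $g \in A$ \emph{$n$-full} if $H^g$ contains $S_n$ and meets $V_{n+1}\setminus V_n$. This depends only on the double coset $HgP_n$, because every $P_n$-conjugate of $w \in V_{n+1}$ lies in $S_nw^{\pm1}$. If $g$ is $n$-full then $gk_n$ and $gk_{n+1}$ belong to $Hg$. The next lemma is the main step of the argument.

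\begin{lemma}\label{lem:key}
Let $n \geq n_0$ and $g,g' \in F_n$. If $g' \in gk_{n+1}B_{n+1}$ then $g$ is $n$-full.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conn}, there is an $n$-path $g=g_0,\dots,g_r=g'$. We have $r \geq 2$, since $g^{-1}g' \notin L \cup \{k_n\}$. We argue by induction on $r$.

\smallskip
\emph{Case 1: $g_i \in gJ_{n+1}$ for some $0<i<r$.} Let $g=f_0,f_1,\dots,f_s=g'$ be the successive visits of the path to $gJ_{n+1}$. They cut it into shorter $n$-paths. By Lemma~\ref{lem:exc},
\[f_j=f_{j-1}\varepsilon_jb_j,\qquad\text{with } \varepsilon_j \in \{1,k_{n+1}\} \text{ and } b_j \in L,\]
where $b_j \in B_{n+1}$ if $\varepsilon_j \neq 1$. In the latter case $f_{j-1}$ is $n$-full, by induction. So in all cases $f_{j-1}\varepsilon_j \in Hf_{j-1}$. Writing $l_0=1$ and $l_j=b_1\cdots b_j$, we obtain $f_j \in Hgl_j$ for every $j$.

Computing the $N_{n+1}$-component of $g^{-1}g' \in N_{n+1} \rtimes L$ gives
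\[k_{n+1}=\prod_{j=1}^s l_{j-1}\varepsilon_jl_{j-1}^{-1}.\]
If $l_{j-1} \in t^iB$ then the $j$th term lies in the free factor $t^iD_{n+1}t^{-i}$ of $N_{n+1}$. Projecting to the factor $D_{n+1}$, we find $j$ such that $\varepsilon_j \neq 1$ and $l_{j-1} \in B$. Now $gl_{j-1} \in Hf_{j-1} \subseteq F_n$, so Lemma~\ref{lem:n0}.(a) gives $f_{j-1} \in HgB_n$. As $f_{j-1}$ is $n$-full, so is $g$.

\smallskip
\emph{Case 2: $g_i \notin gJ_{n+1}$ for all $0<i<r$.} Then $g_1=gk_n \in gP_n$, so the visits of the path to $gP_n$ cut it into shorter $n$-paths. If one of these goes from $f$ to an element of $fk_{n+1}B_{n+1}$, then $f$ is $n$-full by induction, and hence so is $g$.

Otherwise, by Lemma~\ref{lem:exc} and the equality $L \cap P_n=B_{n+1}$, the visits themselves form an $n$-path from $g$ to $g'$ with all steps in $B_{n+1} \cup \{k_n\}$. Take a shortest such path. Since $k_n$ is an involution commuting with $B_n$, any two successive steps equal to $k_n$ are separated by exactly one step, and that step lies in $B_{n+1}\setminus B_n$.

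If $q$ of the steps equal $k_n$, then the $S_n$-component $k_{n+1}$ of $g^{-1}g'$ is a product of $q$ conjugates of $k_n$ under $B_{n+1}$. So $q \geq 3$, by Lemma~\ref{lem:P}.(b). Let the second of these steps go from $f$ to $fk_n$. Lemma~\ref{lem:n0}.(b) applies to both $f$ and $fk_n$, so $H^f$ contains elements $w$ and $k_nw'k_n$ with $w,w' \in V_{n+1}\setminus V_n$. By Lemma~\ref{lem:P}.(a), $f$ is $n$-full. As $f \in gP_n$, so is $g$.
\end{proof}

\begin{lemma}\label{lem:m}
There is $m \geq 1$ such that, whenever $f$ and $fk_m$ both lie in $F_m$, we have $D_m \leqslant H^f$ and $|V:H^f \cap V|<\infty$.
\end{lemma}

\begin{proof}
Let $x \in \Phi$ and $n \geq n_0$. Since $F_{n+1}=F_nB_{n+1}$, Lemma~\ref{lem:key} gives the first of the implications
\[xk_{n+1} \in F_{n+1} \ \Longrightarrow\ x \text{ is $n$-full} \ \Longrightarrow\ xk_n \in F_n,\]
and the second is clear. So the condition $xk_n \in F_n$ either holds for all $n \geq n_0$ or fails for all large $n$. As $\Phi$ is finite, there is $m>n_0$ such that every $x \in \Phi$ with $xk_m \in F_m$ is $n$-full for all $n \geq m$.

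For such an $x$, the subgroup $H^x$ meets $V_{n+1}\setminus V_n$ for all $n \geq m$, so $(H^x \cap V)V_m=V$. For $n \geq m$ it also contains $S_n$, which is normalized by $V_m$. Hence it contains all the $V$-conjugates of these subgroups $S_n$, that is, $D_m \leqslant H^x$. This proves the lemma for $f \in \Phi$. The general case follows, because $F_m=H\Phi B_m$ and $B_m$ centralizes $k_m$ and normalizes both $D_m$ and $V$.
\end{proof}

With $m$ as in Lemma~\ref{lem:m} and $I \subseteq \Z$, let $N(I)$ denote the free factor $\mathop{\ast}_{i \in I}\, t^iD_mt^{-i}$ of $N_m$.

\begin{prop}\label{prop:structure}
If $gJ_m \cap F_m=\emptyset$ then $H^g \cap J_m$ is finite. If $g \in F_m$ then
\[H^g \cap J_m=N(I) \rtimes K,\]
where $K=H^g \cap L$ is finitely generated and $I \subseteq \Z$ is such that $K$ permutes the factors $t^iD_mt^{-i}$, $i \in I$. Moreover, $|L:K|<\infty$ if $I \neq \emptyset$.
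\end{prop}

\begin{proof}
Since elements of $F_0$ are joined by $0$-paths, the edges $fQ_m$ with $f \in F_0$ form an $H$-invariant subtree of the Bass--Serre tree of $A_m *_{Q_m} J_m$. If $gJ_m \cap F_m=\emptyset$ then the vertex $gJ_m$ is outside this subtree. So its $H$-stabilizer fixes an edge and is finite.

Now let $g \in F_m$. Let $I$ be the set of all $i \in \Z$ such that $gt^iB$ contains an element $f$ with $f,fk_m \in F_m$. Since $gK \subseteq Hg$, left multiplication by $K$ permutes the cosets $t^iB$, $i \in I$. Hence $K$ permutes the corresponding factors of $N_m$. By Lemma~\ref{lem:m}, $N(I) \leqslant H^g$, and $|V:K \cap V|<\infty$ if $I \ne \emptyset$.

Let $h \in H^g \cap J_m$. Then $gh \in Hg \subseteq F_m$, so Lemma~\ref{lem:conn} gives an $m$-path from $g$ to $gh$. We claim that each of its terms has the form $g\nu l$, with $\nu \in N(I)$ and $l \in L$. Steps in $L$ clearly preserve this form. Suppose that the step $k_m$ is taken from $g\nu l$. As $g\nu \in Hg$, both $gl$ and $glk_m$ lie in $F_m$. So $l \in t^iB$ with $i \in I$, and $g\nu lk_m=g\nu(lk_ml^{-1})l$ has the required form. This proves the claim. Thus $h=\nu l$, where $\nu \in N(I)$ and $l=\nu^{-1}h \in K$.

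Finally, $K$ is a quotient of $H^g \cap J_m$, so it is finitely generated by Lemma~\ref{lem:gog}.(b). If $I \neq \emptyset$ then $K$ is infinite, so it does not lie in the locally finite group $B$. Hence $|L:KV|<\infty$, and so $|L:K|<\infty$.
\end{proof}

\begin{cor}\label{cor:one-ended}
Every finitely generated one-ended subgroup of $A$ is conjugate into $L$.
\end{cor}

\begin{proof}
Suppose that $H$ is one-ended. Then it fixes a vertex whenever it acts on a tree without inversions and with finite edge stabilizers. As $A_m$ is virtually free, \eqref{eq:split} shows that $H^g \leqslant J_m$ for some $g$. By Proposition~\ref{prop:structure}, we may take $g \in F_m$, and then $H^g=N(I) \rtimes K$.

Assume that $I$ contains an element $i$. Then $K \leqslant L$ is infinite, so $J_{m+1}$ is the only vertex fixed by $K$ in the Bass--Serre tree of $P_m *_{Q_{m+1}} J_{m+1}$. Hence $H^g \leqslant J_{m+1}$. This is impossible, because $t^ik_mt^{-i} \in H^g\setminus J_{m+1}$. So $I=\emptyset$ and $H^g \leqslant L$.
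\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}.(i)--(iii)]
(i) Given $H$, take $m$ as above. We apply Theorem~\ref{thm:crit} to the splitting of $A$ with vertex groups $P_0,\dots,P_{m-1},J_m$. By Lemma~\ref{lem:rf}, $A$ is residually finite, so its finite subgroups are virtual retracts. The same lemma gives $J_m \vr A$. Conjugates of virtual retracts are virtual retracts, so it remains to show that the groups $N(I) \rtimes K$ from Proposition~\ref{prop:structure} are virtual retracts of $J_m$.

If $I=\emptyset$ then $K \vr L$ by Lemma~\ref{lem:L}, and $L$ is a retract of $J_m$. If $I \neq \emptyset$ then $N_m \rtimes K$ has finite index in $J_m$, and it retracts onto $N(I) \rtimes K$ by killing the factors $t^iD_mt^{-i}$ with $i \notin I$. Hence $H \vr A$.

(ii) Suppose that $A$ splits as a finite graph of groups with finite edge groups and with finite or one-ended vertex groups. The vertex groups are finitely generated, so the infinite ones are metabelian, by Corollary~\ref{cor:one-ended}. Each $P_n$ is finite and not solvable, so it is conjugate into one of the finitely many finite vertex groups. This is impossible, since $|P_n| \to \infty$.

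(iii) This follows from Lemmas~\ref{lem:deep} and \ref{lem:conj}.
\end{proof}

\section{Splittings without (LR)}\label{sec:neg}

It remains to prove Theorem~\ref{thm:A}.(iv). We need the following dichotomy for homomorphisms defined on finite index subgroups of $A$.

\begin{lemma}\label{lem:dich}
Let $U \leqslant A$ have finite index and let $\rho\colon U \to A$ be a homomorphism. Then either $\rho(k_n)=1$ for all large $n$, or $\rho(U \cap L)$ is conjugate into $L$.
\end{lemma}

\begin{proof}
Suppose first that $\rho(U \cap V)$ is finite, so that $V \cap \ker\rho$ has finite index in $V$. By Lemma~\ref{lem:deep}, for all large $n$ we have $k_n \in U$, and $\ker\rho$ contains some $w \in V_{n+1}\setminus V_n$. Then $k_nwk_n \in \ker\rho$, and so $k_n \in \ker\rho$ by Lemma~\ref{lem:P}.(a).

Otherwise $\rho(U \cap L)$ is a finitely generated metabelian group with an infinite torsion subgroup. It is not virtually cyclic and has no non-abelian free subgroups, so it is one-ended by Stallings' theorem on ends (see \cite[Chapter~IV]{DD}). Now apply Corollary~\ref{cor:one-ended}.
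\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}.(iv)]
Suppose that $c$ and $c'$ are conjugate in $G$, and that $\rho\colon K \to A$ is a retraction from a finite index subgroup $K \leqslant G$. For $g \in G$ define
\[\Omega(g)=\{xK \in G/K \mid x^{-1}gx \in K \text{ and } \rho(x^{-1}gx) \text{ is conjugate in $A$ into } L\}.\]
The condition does not depend on the representative $x$, and $\Omega(ygy^{-1})=y\Omega(g)$ for all $y \in G$. By Lemma~\ref{lem:conj}, every $ck_n$ is conjugate to $c$ in $G$. Hence
\begin{equation}\label{eq:count}
|\Omega(ck_n)|=|\Omega(c)| \qquad\text{for all } n \geq 0.
\end{equation}

Let $x_1,\dots,x_d$ be a left transversal for $K$ in $G$. Put $U_i=A \cap x_iKx_i^{-1}$, and define $\rho_i\colon U_i \to A$ by $\rho_i(u)=\rho(x_i^{-1}ux_i)$. By Lemmas~\ref{lem:deep} and \ref{lem:dich}, we can choose $n$ so that, for every $i$, we have $k_n \in U_i$ and either $\rho_i(k_n)=1$ or $\rho_i(U_i \cap L)$ is conjugate into $L$.

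Let $x_iK \in \Omega(ck_n)$. Then $ck_n \in U_i$, so $c \in U_i \cap L$. In the first alternative $\rho_i(c)=\rho_i(ck_n)$, and in the second $\rho_i(c) \in \rho_i(U_i \cap L)$. In both cases $\rho_i(c)$ is conjugate into $L$. Therefore $\Omega(ck_n) \subseteq \Omega(c)$.

Since $\rho$ is the identity on $A$, the coset $K$ belongs to $\Omega(c)$. By Lemma~\ref{lem:conj}, it does not belong to $\Omega(ck_n)$. So the inclusion is strict, which contradicts \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $A$ has (LR), by Theorem~\ref{thm:A}.(i). Identify the Klein four-group $Q_0=\langle c,c'\rangle$ with the Sylow $2$-subgroup of $\Alt(4)$. The involutions $c$ and $c'$ are conjugate in each of the groups
\[G_1=\langle A,s \mid scs^{-1}=c'\rangle \qquad\text{and}\qquad G_2=A *_{Q_0} \Alt(4).\]
By Theorem~\ref{thm:A}.(iv), the finitely generated subgroup $A$ is a virtual retract of neither.
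\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
The group $G_1$ is finitely generated, has infinitely many ends and does not have (LR). By Lemma~\ref{lem:gog}.(a), it has a finite index normal subgroup $N$ with $c \notin N$. Then $N$ is the fundamental group of a finite graph of groups with trivial edge groups, whose vertex groups are isomorphic to subgroups of $A$. So $N$ has (LR), by \cite{GMS} or by Theorem~\ref{thm:pos}.
\end{proof}

\begin{thebibliography}{GMS03}

\bibitem[BLO03]{BLO} C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

\bibitem[Cus26]{Cus} P.~Cusinato, \emph{The local retraction property for pro-$p$ groups}, preprint (2026), arXiv:2612.23438.

\bibitem[DD89]{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[Dun85]{Dun85} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

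\bibitem[Dun93]{Dun93} M.~J. Dunwoody, \emph{An inaccessible group}, in: Geometric group theory, Vol.~1 (Sussex, 1991), London Math. Soc. Lecture Note Ser. 181, Cambridge University Press, 1993, 75--78.

\bibitem[GMS03]{GMS} R.~Gitik, S.~W. Margolis and B.~Steinberg, \emph{On the Kurosh theorem and separability properties}, J. Pure Appl. Algebra \textbf{179} (2003), 87--97.

\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[Hal49]{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[LR08]{LR} D.~D. Long and A.~W. Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology \textbf{47} (2008), 137--159.

\bibitem[MM25]{MM} J.~Merladet Urig\"uen and A.~Minasyan, \emph{Virtual retractions in free constructions}, preprint (2025), arXiv:2505.18054.

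\bibitem[Min21]{Min21} A.~Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. IMRN (2021), no.~17, 13434--13477.

\bibitem[Min26]{Min26} A.~Minasyan, \emph{Property (LR) and an embedding theorem for virtually free groups}, preprint (2026), arXiv:2603.17596.

\bibitem[Sco78]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565.

\bibitem[Ser80]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta83]{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[Wal71]{Wall} C.~T.~C. Wall, \emph{Pairs of relative cohomological dimension one}, J. Pure Appl. Algebra \textbf{1} (1971), 141--154.

\bibitem[Wil19]{Wilkes} G.~Wilkes, \emph{On accessibility for pro-$p$ groups}, J. Algebra \textbf{525} (2019), 1--18.

\bibitem[Wil08]{Wilton} H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. \textbf{18} (2008), 271--303.

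\end{thebibliography}

\end{document}
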